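\documentclass[11pt]{amsart}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\bcl}{\operatorname{bcl}}
\newcommand{\ecl}{\operatorname{ecl}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Interpreting groups and fields: a short proof]
{A short proof of the Hyttinen--Lessmann--Shelah theorem on interpreting
groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

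\begin{abstract}
We give a short proof of the following theorem of Hyttinen, Lessmann and
Shelah.
\begin{theo}
Let $\C$ be a large stable homogeneous model, or a large full model of an
excellent class. Let $p$ be a quasiminimal type, $q$ an unbounded type, and
$n\geq1$. Suppose that independent $n$-tuples of realisations of $p$ stay
independent over realisations of $q$, and that this fails for $(n+1)$-tuples.
Then $\C$ interprets a group acting on the geometry of $p$. Unless $\C$
interprets a non-classical group, $n$ is $1$, $2$ or $3$, and the action is
respectively a regular action of an abelian group, the affine action on an
algebraically closed field $K$, or the action of $\PGL_2(K)$ on the projective
line over such a field.
\end{theo}
The proof needs neither Lascar strong types, nor the structure theory of
non-classical groups, nor any earlier classification of group actions.
\end{abstract}

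\maketitle

\section{Introduction}

Three distinct points of the complex projective line have no projective
invariant, whereas four points have a cross-ratio. This can be read as a
statement about independence. Take the structure with one sort for the line, one
for the field, and the cross-ratio as a map between them. Naming elements of the
field tells us nothing about a triple of distinct points. For a quadruple, a
single element of the field makes the last point definable from the others. The
automorphisms which fix the field pointwise form the group $\PGL_2(\mathbb{C})$.

Hrushovski~\cite{Hr}, building on work of Zilber, showed how typical this
example is. Let $p$ and $q$ be stationary regular types in a stable first order
theory, and suppose that $p^{n+1}$ is the first power of $p$ to interact with
$q$, where $n\geq 1$. Then $n\leq3$, and the interaction is explained by an
abelian group, by the affine group of an algebraically closed field, or by
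$\PGL_2$ of such a field.

Hyttinen, Lessmann and Shelah~\cite{HLS} carried this result over to two
settings without compactness. One is \emph{homogeneous model
theory}~\cite{Sh3}, where the universal domain is homogeneous but may omit
types. The other is that of \emph{excellent classes}~\cite{Sh87}, where one can
count on homogeneity only over finite sets and over models. In both, the
realisations of a quasiminimal type form a pregeometry, and the hypothesis can
be put in terms of dimension. Our purpose is to give a simpler proof of their
theorem. The definitions are recalled in the body of the paper.

\begin{theorem}[Hyttinen, Lessmann and Shelah]\label{t:main}
Let $\C$ be either a large homogeneous model of a stable diagram, with
$A\subseteq\C$ bounded, or a large full model of an excellent class, with
$A\subseteq\C$ finite. Let $p,q$ be unbounded complete types over $A$, with $p$
quasiminimal, and let $P,Q$ be their sets of realisations. Let $n\geq1$ be such
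that
\begin{enumerate}
\item $\dim(a/A\cup C)=n$ for every independent $a\in P^n$ and every countable
$C\subseteq Q$;
\item $\dim(a/A\cup C)\leq n$ for some independent $a\in P^{n+1}$ and some
countable $C\subseteq Q$.
\end{enumerate}
Then $\C$ interprets a group, together with an action on the geometry $P'$ of
$P$ which is transitive on independent $n$-tuples. Moreover, either $\C$
interprets a non-classical group, or one of the following holds.
\begin{itemize}
\item $n=1$, the group is abelian, and the action is regular.
\item $n=2$, and the action is that of $K^+\rtimes K^*$ on an algebraically
closed field $K$.
\item $n=3$, and the action is that of $\PGL_2(K)$ on $\mathbb{P}^1(K)$, for an
algebraically closed field $K$.
\end{itemize}
In the homogeneous case, ``countable'' may be replaced by ``finite''.
\end{theorem}

The restriction $n\geq1$ is implicit in~\cite{HLS}; for $n=0$ the two conditions
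hold whenever $p=q$. A \emph{non-classical} group is a nonabelian group carrying
an $\omega$-homogeneous pregeometry. As far as we know, it is still open whether
there is one; see~\cite{GK,Ka}.

The proof in~\cite{HLS} is the only one we know of, and later work such
as~\cite{Ka} draws on its methods. It has three substantial ingredients. The
stationarity of Lascar strong types, established separately for the two
settings~\cite{HySh,HyLe}, provides groups with unique generics. Hyttinen's
theorems on groups acting on geometries~\cite{Hy} then show that the action is
sharp and that $n\leq3$. A structure theorem for non-classical groups enters the
construction of the field.

We use none of the three. In place of the first there is a pigeonhole argument.
The stabiliser of $n-1$ independent points has few invariant subsets, up to
small differences, so the subgroup which fixes them all under translation is
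large. This subgroup carries a homogeneous pregeometry. If it is abelian, a few
computations with its conjugates give the field and the bound on $n$. The
outcome is the following result, in which nothing is assumed about generic
types.

\begin{theorem}\label{t:intro}
Let $G$ $n$-act on a large homogeneous geometry $X$, in the sense of
Hypothesis~\ref{h:geom} and Definition~\ref{d:act}. Then either $G$ has a
non-classical subgroup which is invariant over a finite set, or $G$ has an
invariant subgroup whose action on $X$ is as in one of the three cases of
Theorem~\ref{t:main}.
\end{theorem}

Sections 2 and 3 contain no model theory. Section 2 produces the groups which
carry a pregeometry, and Section 3 proves Theorem~\ref{t:intro}. Section 4
constructs an $n$-action in the stable homogeneous case, using only four
properties of the closure operator. Section 5 checks the same four properties
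for excellent classes. The only results quoted are Facts~\ref{f:hom}
and~\ref{f:exc}, which are basic properties of the two universal domains.

Several ideas are taken from earlier work. The framework of $n$-actions is
adapted from~\cite{Hy,HLS}. The group of permutations which are locally
automorphisms, the argument for Lemma~\ref{l:sim}(2), and the coding of group
elements by tuples all come from~\cite{HLS}, where it is also observed that this
group can be used in both settings. The definition of the translation group by
means of involutions is Hrushovski's~\cite{Hr}. The use of involutions
normalising the multiplicative group, when $n\geq3$, also goes back to the first
order case. Other debts are noted where they occur.

\section{Groups and fields with a homogeneous pregeometry}

We begin with the definition from~\cite{HLS}. The closure relation is counted as
part of the structure of the group.

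\begin{definition}
An infinite group $H$ \emph{carries an $\omega$-homogeneous pregeometry} if there
is a pregeometry on $H$, of dimension $|H|$, with the following property. For
each finite $T\subseteq H$, the automorphisms of $H$ which preserve the
pregeometry and fix $T$ pointwise act transitively on the complement of the
closure of $T$. If in addition $H$ is not abelian, it is \emph{non-classical}.
\end{definition}

A \emph{geometry} is a pregeometry in which the empty set and the singletons are
closed. The following is in force in this section and the next. We write
$\Sigma_F$ for the pointwise stabiliser of $F$ in $\Sigma$.

\begin{hypothesis}\label{h:geom}
$(X,\cl)$ is a geometry, $\Sigma$ is a group of automorphisms of it, and
$\lambda$ is an infinite cardinal with $|X|>2^{2^\lambda}$. For each finite
$F\subseteq X$ we have $|\cl(F)|\leq\lambda$, and $\Sigma_F$ is transitive on
$X\setminus\cl(F)$.
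\end{hypothesis}

A set is \emph{small} if it has at most $\lambda$ elements, and \emph{almost all}
means all outside a small set. The group $\Sigma$ acts on itself by conjugation.
An element, set or operation is \emph{$F$-invariant} if $\Sigma_F$ preserves it,
and \emph{invariant} if $\Sigma$ does. We often identify a tuple with the set of
its entries. The next lemma is immediate from the hypothesis, the last assertion
by induction on $m$. It will be used constantly.

\begin{lemma}\label{l:inv}
Let $F\subseteq X$ be finite. An $F$-invariant subset of $X$ either is contained
in $\cl(F)$ or contains $X\setminus\cl(F)$. In particular, if it is small then it
is contained in $\cl(F)$. Also, $\Sigma_F$ is transitive on the $m$-tuples which
are independent over $F$.
\end{lemma}

We deal with fields first. The argument is Wheeler's~\cite{Wh}, in the form used
by Pillay and by Krupi\'nski, Tanovi\'c and Wagner; see~\cite{KTW}.

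\begin{lemma}\label{l:acf}
Suppose that a cofinite set $K\subseteq X$ has a field structure which is
invariant over a finite set $F$. Then $K$ is algebraically closed.
\end{lemma}

\begin{proof}
Let $L$ be an extension of $K$ of finite degree $m$. Identify $L$ with $K^m$ by a
basis whose first element is $1$, and add the structure constants to $F$.
Identify monic polynomials of degree $m$ with their tuples of coefficients. We
have two maps $K^m\to K^m$: the map $\rho$ sends $r$ to $\prod_i(t-r_i)$, and
$\chi$ sends $\xi\in L$ to the characteristic polynomial of multiplication by
$\xi$. Both are $F$-invariant and have finite fibres.

Let $f$ be either map and let $u\in K^m$. The entries of the tuples in
$f^{-1}(f(u))$ form a finite set invariant over $F\cup f(u)$, so
$u\subseteq\cl(F,f(u))$. Hence $f$ preserves independence over $F$. Since the
independent tuples form one $\Sigma_F$-orbit, they all lie in the image of
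$\rho$. Now take $\xi\in L$ with coordinates independent over $F$. Then
$\chi(\xi)$ splits over $K$, so its root $\xi$ lies in $K$. All coordinates of
$\xi$ after the first are therefore $0$, and $0\in\cl(F)$. Thus $m=1$.
\end{proof}

We now turn to groups.

\begin{definition}\label{d:act}
Let $n\geq1$. A normal subgroup $G$ of $\Sigma$ \emph{$n$-acts} on $X$ if
\begin{itemize}
\item[(G1)] $G$ is transitive on independent $n$-tuples;
\item[(G2)] $gx\in\cl(a,ga,x)$ for all $g\in G$, $x\in X$ and independent
$a\in X^n$;
\item[(G3)] only the identity of $G$ fixes $n+1$ independent points.
\end{itemize}
\end{definition}

Fix such a group $G$ until the end of Section 3. If $g\in G$ and $u$ is an
independent $(n+1)$-tuple, then
\begin{equation}\label{e:supp}
g\text{ is invariant over }u\cup gu.
\end{equation}
Indeed, if $\sigma\in\Sigma$ fixes $u$ and $gu$, then $\sigma g\sigma^{-1}$ agrees
with $g$ on $u$, and (G3) applies.

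The next proposition supplies a connected component for the stabiliser $G_c$ of
an independent set $c$ of size $n-1$. Its last step is the familiar proof that a
connected stable group has only one generic type~\cite{Ch,Po}.

\begin{proposition}\label{p:conn}
There are subgroups $H(c)\leq G_c$, for $c\subseteq X$ independent of size $n-1$,
such that
\begin{enumerate}
\item $\sigma H(c)\sigma^{-1}=H(\sigma c)$ for all $\sigma\in\Sigma$;
\item $H(c)$ is transitive on $X\setminus\cl(c)$;
\item $H(c)$ carries an $\omega$-homogeneous pregeometry, invariant over a finite
set.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a subset of $G_c$ \emph{supported} if it is invariant over some finite
subset of $X$. Inverses of supported sets are supported, and by~\eqref{e:supp} so
are translates. Let $\mathcal{B}$ be the collection of supported sets, two of
them being identified if their symmetric difference is small. Then $G_c$ acts on
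$\mathcal{B}$ by left translation. Let $H=H(c)$ be the kernel of this action. No
choices have been made, so (1) holds. Note that if $h\in H$ and $Z$ is supported,
then $Zh=(h^{-1}Z^{-1})^{-1}$ also differs from $Z$ by a small set.

(2) Let $a\notin\cl(c)$ and $b\notin\cl(c,a)$. The map
\[
\pi:G_c\to X\setminus\cl(c),\qquad \pi(g)=ga,
\]
is invariant over $c\cup\{a\}$, and it is onto by (G1). Its fibres are small,
since $g$ is determined by $ga$ and $gb$, and $gb\in\cl(c,a,b,ga)$. In particular
$|G_c|=|X|$.

We claim that $|\mathcal{B}|\leq2^\lambda$. For $i<(2^\lambda)^+$, let
$Z_i\subseteq G_c$ be invariant over a finite set $F_i\supseteq c\cup\{a\}$. As
$|X|>(2^\lambda)^+$, there is $x\notin\cl(\bigcup_iF_i)$. The fibre $\pi^{-1}(x)$
has at most $2^\lambda$ subsets, so there are $i\neq j$ such that $Z_i$ and $Z_j$
meet it in the same set. Then $\pi(Z_i\mathbin{\triangle}Z_j)$ is invariant over
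$F_i\cup F_j$ and omits $x$. It is small by Lemma~\ref{l:inv}. Hence
$Z_i\mathbin{\triangle}Z_j$ is small, which proves the claim.

It follows that $H$ has index at most $2^{2^\lambda}$ in $G_c$, so $|H|=|X|$. The
orbit $Ha=\pi(H)$ is therefore not small. Being invariant over $c\cup\{a\}$, it
contains almost all points. Since $a\notin\cl(c)$ was arbitrary, any two orbits
of $H$ outside $\cl(c)$ meet. This proves (2).

(3) For $T\subseteq H$ put
\[
\cl_H(T)=\{h\in H: ha\in\cl(c,a,b,Ta)\}.
\]
This is the pullback under $\pi$ of a localisation of $X$, so it is a
pregeometry. Finite sets have small closures, so its dimension is $|H|$. The
group $\Sigma_{c,a,b}$ acts on $H$ by automorphisms preserving $\cl_H$.

For finite $T$ let $F_T=c\cup\{a,b\}\cup Ta\cup Tb$. Then $\Sigma_{F_T}$ fixes $T$
pointwise by~\eqref{e:supp}, and $\cl(F_T)=\cl(c,a,b,Ta)$ by (G2). If
$h\in H\setminus\cl_H(T)$, then $\pi$ maps the $\Sigma_{F_T}$-orbit of $h$ onto
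$X\setminus\cl(F_T)$. Consequently such an $h$ lies in no small $F_T$-invariant
set.

Let $Z,Z'$ be two orbits of $\Sigma_{F_T}$ in $H\setminus\cl_H(T)$. It remains to
show that they coincide. Take $g\in Z$, and then $h\in Z'$ with
$ha\notin\cl(F_T,ga)$. Thus $h\notin\cl_H(T,g)$, and $g\notin\cl_H(T,h)$ by
exchange. The set $\{z\in Z':gz\notin Z'\}$ is $F_{T\cup\{g\}}$-invariant, and it
is small because $g\in H$. So it omits $h$, that is, $gh\in Z'$. In the same way
$\{z\in Z:zh\notin Z\}$ omits $g$, so $gh\in Z$. Hence $Z=Z'$.
\end{proof}

\begin{definition}
Let $G^0$ be the subgroup of $G$ generated by all the groups $H(c)$.
\end{definition}

The group $G^0$ is invariant, and it is transitive on independent $n$-tuples.
Indeed, if two such tuples are independent of each other, the groups $H(c)$ take
one to the other a coordinate at a time. In general, one passes through a third
tuple independent of both.

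\section{Groups acting on geometries}

If some $H(c)$ is not abelian, then it is non-classical. Until
Theorem~\ref{t:big}, we assume that $n\geq2$ and that all the $H(c)$ are abelian.
In a transitive abelian group an element which fixes one point fixes all, so by
(G3) the action of $H(c)$ on $X\setminus\cl(c)$ is regular.

\begin{lemma}\label{l:points}
Any $n$ distinct points of $X$ are independent.
\end{lemma}

\begin{proof}
Otherwise take a minimal dependent set of size at most $n$, and two distinct
points $b,b'$ in it. Adding independent points to the rest of it if necessary, we
obtain an independent set $e$ of size $n-2$ with $b,b'\notin\cl(e)$ and
$b'\in\cl(e,b)$.

Let $x\notin\cl(e,b)$ and $H=H(e\cup\{x\})$. By exchange $b,b'\notin\cl(e,x)$, so
there is $g\in H$ with $gb=b'$. Each $y\notin\cl(e,x)$ is $hb$ for some $h\in H$,
and so
\[
gy=hb'\in\cl(e,hb)=\cl(e,y).
\]
Take an $(n+1)$-tuple $u$ independent over $e\cup\{x\}$. Then
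$\cl(u,gu)\subseteq\cl(e,u)$, which does not contain $x$. The set of fixed points
of $g$ contains $x$, and it is invariant over $u\cup gu$ by~\eqref{e:supp}. So $g$
fixes almost all points, and $g=1$ by (G3). This contradicts $b\neq b'$.
\end{proof}

Thus $H(c)$ is defined for every set $c$ of size $n-1$, and it acts regularly on
$X\setminus c$. Fix a set $e$ of size $n-2$ and put
\[
Y=X\setminus e,\qquad H_x=H(e\cup\{x\})\quad(x\in Y),\qquad
\Gamma=\Gamma(e)=\langle H_x:x\in Y\rangle.
\]
The group $\Gamma$ is $e$-invariant and $2$-transitive on $Y$. Choose distinct
points $0,1\in Y$ and let $F=e\cup\{0,1\}$, an independent set of size $n$. The
group $\langle H_0,H_1\rangle$ is transitive on $Y$, so it contains every $H_x$
and equals $\Gamma$.

The groups $H_x$ form a Moufang set in the sense of Tits, and the element $w$ in
the next proof is one of its $\mu$-maps. The lemma is a generic variant of the
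fact that these maps control the two-point stabilisers~\cite{DW}. We prove it
directly.

\begin{lemma}\label{l:sharp}
$\Gamma$ is sharply $2$-transitive on $Y$. Hence $H_x$ is the stabiliser of $x$ in
$\Gamma$.
\end{lemma}

\begin{proof}
For $x\in Y\setminus\{1\}$, let $k_x$ be the element of $H_1$ sending $0$ to $x$.
Then $\sigma k_x\sigma^{-1}=k_{\sigma x}$ for $\sigma\in\Sigma_F$.

We first show that almost all the $k_x$ lie in one double coset of $H_0$. Fix
$x\notin\cl(F)$. Choose $\alpha,\beta\in H_0$ with $\alpha(x)=1$ and
$\beta(1)=k_x^{-1}(0)$. Then $w=\alpha k_x\beta$ interchanges $0$ and $1$, so
$wF=F$. Take $y\notin\cl(F,x)$ and let $F'=F\cup\{y,wy\}$. By~\eqref{e:supp}, $w$
is $F'$-invariant. By (G2), $\cl(F')=\cl(F,y)$, which does not contain $x$. So
the $F'$-invariant set $\{z:k_z\in H_0wH_0\}$, which contains $x$, contains almost
all points.

Now consider the elements $g\in\Gamma$ such that
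\begin{equation}\label{e:coset}
gk_xH_0=k_{gx}H_0\quad\text{for almost all }x.
\end{equation}
They form a subgroup. It contains $H_1$, since $gk_x=k_{gx}$ for $g\in H_1$. Let
$g\in H_0$. For almost all $x$ we can write $k_{gx}=\alpha k_x\beta$ with
$\alpha,\beta\in H_0$. Evaluating at $0$ gives $gx=\alpha x$, so $\alpha=g$ by
regularity. Thus the subgroup contains $H_0$ too, and is all of $\Gamma$.

Suppose that $g\in\Gamma$ fixes $0$ and $1$. Then $g\in\Sigma_F$, so
$gk_x=k_{gx}g$, and~\eqref{e:coset} gives $g\in H_0$. As $g$ fixes the point $1$,
it is the identity.
\end{proof}

Next we find the translations. The group $N$ below is Hrushovski's. To see that
it is nontrivial, we use the fact that generic elements have a fixed point, as in
Cherlin's study of groups of rank two~\cite{Ch}.

\begin{lemma}\label{l:trans}
$\Gamma$ has an abelian $e$-invariant subgroup $N$ which is regular on $Y$.
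\end{lemma}

\begin{proof}
All points in this proof are in $Y$. Let $J$ be the set of involutions of
$\Gamma$. For $x\neq y$, the unique element $j_{xy}\in\Gamma$ interchanging $x$
and $y$ belongs to $J$, since its square fixes two points. In particular $J$ is
not small. We make two observations.

(a) \emph{Involutions $i,j$ which agree at a point $u$ are equal.} This is clear
if $iu\neq u$. Otherwise $u$ is the only fixed point of each. Take $x\neq u$ and
$g\in H_x$ with $g(ix)=jx$. Then $gig^{-1}$ interchanges $x$ and $jx$, so it is
$j$. Hence $g$ fixes $u$ as well as $x$. So $g$ is the identity, and $i=j$.

(b) \emph{If $t\in\Gamma$ has no fixed point and $t(0)=1$, then $t(1)\in\cl(F)$.}
Consider the $F$-invariant set
\[
Z=\{g(1): g\in\Gamma,\ g(0)=1,\ g\text{ has a fixed point}\}.
\]
Take $u\notin\cl(F)$ and $g\in H_u$ with $g(0)=1$. By Lemma~\ref{l:sharp}, $g$ is
invariant over $F\cup\{g(1)\}$, and hence so is its only fixed point $u$. Thus
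$u\in\cl(F,g(1))$, which forces $g(1)\notin\cl(F)$. Therefore $Z$ contains
$X\setminus\cl(F)$. But $t(1)\notin Z$, again by Lemma~\ref{l:sharp}.

Now let
\[
N=\{g\in\Gamma: gj\in J\text{ for almost all }j\in J\}.
\]
This set is $e$-invariant, contains the identity, and is closed under products.
If $j,gj\in J$, then $jgj=g^{-1}$, and $g^{-1}j=jg$ is conjugate to $gj$. So $N$
is a subgroup, and each of its elements is inverted by almost all $j\in J$. Given
$g,h\in N$, some $j$ inverts each of $g$, $h$ and $gh$, whence $gh=hg$. If
$g\in N$ fixes a point $u$, choose $j\in J$ with $gj\in J$. Then $gj$ and $j$
agree at $ju$, so $g$ is the identity by (a).

It remains to prove transitivity. Take $x\notin\cl(F)$ and let $t=j_{x1}j_{0x}$.
Then $t(0)=1$, and $t$ has no fixed point by (a). The element $t$ is invariant
over $F\cup\{t(1)\}$, and by (b) the point $x$ is outside the closure of this
set. Hence $tj_{0y}=j_{y1}$ for almost all $y$. By (a), all involutions but at
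most one have the form $j_{0y}$, so $t\in N$. Since $\Gamma\leq\Sigma_e$, the
group $N$ is a nontrivial normal subgroup of the $2$-transitive group $\Gamma$.
It is therefore transitive.
\end{proof}

\begin{proposition}\label{p:field}
The set $Y$ has the structure of an algebraically closed field $K$, with zero $0$
and unit $1$, for which $H_0$ is the group of maps $x\mapsto ax$ and $\Gamma$ is
the group of maps $x\mapsto ax+b$, where $a\neq0$.
\end{proposition}

\begin{proof}
Transport the group law of $N$ to an addition on $Y$ along $g\mapsto g(0)$. The
group $H_0$ normalises $N$ and fixes $0$, so it acts by additive automorphisms.
Transport its group law to a multiplication on $Y\setminus\{0\}$ along
$h\mapsto h(1)$, and let products with $0$ be $0$. Both operations are
commutative. Multiplication by $h(1)$ is the additive map $h$, so the
distributive law holds and we have a field. By Lemmas~\ref{l:sharp}
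and~\ref{l:trans}, $\Gamma=NH_0$ is its affine group. The operations are
$F$-invariant, so Lemma~\ref{l:acf} applies.
\end{proof}

We can now prove Theorem~\ref{t:intro}, in a more precise form.

\begin{theorem}\label{t:big}
Let $G$ $n$-act on $X$. Either some $H(c)$ is non-classical, or $n\leq3$ and:
\begin{enumerate}
\item if $n=1$, then $G^0$ is abelian and regular on $X$;
\item if $n=2$, then $(G^0,X)\cong(K^+\rtimes K^*,K)$;
\item if $n=3$, then $(G^0,X)\cong(\PGL_2(K),\mathbb{P}^1(K))$.
\end{enumerate}
Here $K$ is an algebraically closed field.
\end{theorem}

\begin{proof}
We may assume that every $H(c)$ is abelian. If $n=1$, then $G^0=H(\emptyset)$ is
a transitive abelian group of permutations of $X$, so it is regular. If $n=2$,
then $G^0=\Gamma(\emptyset)$ and we apply Proposition~\ref{p:field}.

Let $n\geq3$. Take a set $d$ of size $n-3$ and three further points
$\infty,0,1$. Proposition~\ref{p:field}, with $e=d\cup\{\infty\}$, makes
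$K=X\setminus e$ an algebraically closed field whose group of multiplications is
$M=H(d\cup\{\infty,0\})$. Let $w$ be the involution of $\Gamma(d\cup\{1\})$ which
interchanges $0$ and $\infty$. It preserves the set $d\cup\{\infty,0\}$, so it
normalises $M$. As it also fixes $1$, it restricts to an automorphism of the
group $K^*$. By Lemma~\ref{l:sharp}, $w$ fixes at most one point of $K^*$ besides
$1$. The endomorphism $x\mapsto x\cdot w(x)$ of $K^*$ takes its values among
these fixed points. Its image is thus finite and divisible, hence trivial. So
$w(x)=x^{-1}$ on $K^*$, that is,
\begin{equation}\label{e:inv}
w(h(1))=h^{-1}(1)\quad\text{for all }h\in M.
\end{equation}

Suppose that $d$ contains a point $\infty'$. Exchanging the roles of $\infty$ and
$\infty'$ does not change $M$, and gives $w'\in G$ which satisfies~\eqref{e:inv}
and sends $0$ to $\infty'$. Then $w$ and $w'$ agree on $K^*$ but not at $0$,
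contrary to (G3). Hence $d=\emptyset$ and $n=3$.

Now $X=K\cup\{\infty\}$. The affine group $\Gamma(\{\infty\})$ and the inversion
$w$ generate $\PGL_2(K)$, so $\PGL_2(K)\leq G^0$. This subgroup is $2$-transitive
and contains $M$, so it contains every $H(c)$. Therefore it equals $G^0$.
\end{proof}

\begin{question}
Can the groups $H(c)$ be non-classical when $n\geq2$?
\end{question}

\section{The stable homogeneous case}

Let $\C$ be a strongly $\bar\kappa$-homogeneous model of a stable diagram in a
language $L$, where $|L|$ counts the formulas. A set is \emph{bounded} if it has
size less than $\bar\kappa$, and a type is bounded if its set of realisations is.
Thus elementary maps between bounded sets extend to automorphisms. We write
$\bcl(B)$ for the set of elements whose type over $B$ is bounded. A complete type
over $A$ is \emph{quasiminimal} if it has exactly one unbounded complete
extension over each bounded $B\supseteq A$.

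We recall two standard facts; see~\cite{Sh3,HySh} and the background in
\cite{HLS}. The first is the usual bound for extracting indiscernibles. The
second is what gives a meaning to dimension in Theorem~\ref{t:main}.

\begin{fact}\label{f:hom}
Let $B$ be bounded.
\begin{enumerate}
\item A bounded complete type over $B$ has fewer than
$\beth_{(2^{|L|+|B|})^+}$ realisations.
\item If $p$ is a quasiminimal type over a subset of $B$, then bounded closure
over $B$ is a pregeometry on $p(\C)$.
\end{enumerate}
\end{fact}

Let $A,p,q,P,Q,n$ be as in Theorem~\ref{t:main}, with either finite or countable
sets $C$ in conditions (1) and (2). Put
\[
\Cl(B)=P\cap\bcl(A\cup B),\qquad \lambda=\beth_{(2^{|L|+|A|})^+}.
\]
The assumption that $\C$ is large is used in the form
$\bar\kappa>2^{2^\lambda}$. As before, small means of size at most $\lambda$. A
tuple from $P$ has dimension over $A\cup B$ equal to its length exactly when no
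entry lies in the closure $\Cl$ of $B$ and the other entries.

\begin{lemma}\label{l:four}
The following hold, where $B$ ranges over bounded sets.
\begin{itemize}
\item[(C1)] $\Cl$ is monotone, commutes with $\aut(\C/A)$, and satisfies
$B\cap P\subseteq\Cl(B)=\Cl(B\cup\Cl(B))$. Its values on finite subsets of $P$
define a pregeometry, with $\Cl(\emptyset)=\emptyset$.
\item[(C2)] $\Cl(B)$ is small when $B$ is countable, and $|P|>2^{2^\lambda}$.
\item[(C3)] $\aut(\C/A\cup B)$ is transitive on $P\setminus\Cl(B)$.
\item[(C4)] Condition (1) of Theorem~\ref{t:main} holds for all small
$C\subseteq Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(C1) and (C2) are immediate from the definitions and Fact~\ref{f:hom}. The set
$P\setminus\Cl(B)$ consists of the realisations of the unbounded extension of $p$
over $A\cup B$, which gives (C3). An element which fails to realise this type
fails one of its formulas, so it lies in $\Cl(B_0)$ for some finite
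$B_0\subseteq B$. Hence condition (1) for finite sets implies (C4).
\end{proof}

The rest of this section uses only (C1)--(C4) and condition (2).

Let $X=P'$ be the geometry of $P$, that is, its quotient by the relation
$\Cl(x)=\Cl(y)$, and let $\cl$ be the closure operator of $X$. By (C1), each
$\Cl(B)$ is a union of classes, and it does not change if an element of
$B\cap P$ is replaced by an equivalent one. So for a tuple $a$ from $X$ we may
write $\Cl(C,a)$ and regard it as a subset of $X$. Let $\Sigma$ be the group of
permutations of $X$ which agree on each finite set with some element of
$\aut(\C/A)$. By (C1)--(C3), Hypothesis~\ref{h:geom} is satisfied.

\begin{definition}
For finite tuples $u,v$ from $X$, write $u\sim v$ if for every small
$C\subseteq Q$ some element of $\aut(\C/A\cup C)$ sends $u$ to $v$. Let $G$ be the
set of permutations $g$ of $X$ such that $u\sim gu$ for all finite tuples $u$.
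\end{definition}

The relation $\sim$ is an equivalence relation which passes to subtuples. It is
preserved by $\Sigma$, because $\aut(\C/A)$ preserves $Q$. Hence $G$ is a normal
subgroup of $\Sigma$.

\begin{lemma}\label{l:sim}
Let $a,b\in X^n$ each be independent, and let $x\in X$.
\begin{enumerate}
\item $a\sim b$.
\item If $u\sim v$, where $u$ begins with $a$ and $v$ with $b$, then $ux\sim vy$
for some $y$.
\item If $ax\sim by$, then $y\in\cl(a,b,x)$.
\item If $u\in X^{n+1}$ is independent and $ux\sim uy$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work with representatives in $P$, and let $C\subseteq Q$ be small. Suppose
that $a_i=b_i$ for $i<k$, where $k<n$. By (C4), neither $a_k$ nor $b_k$ is in
$\Cl(C,a_0,\dots,a_{k-1})$. By (C3), an automorphism over $A\cup C$ moves $a$ to
an independent tuple which agrees with $b$ for $i\leq k$. After $n$ such steps we
reach $b$.

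(2), (3) There is a countable $C\subseteq Q$ with $x\in\Cl(C,a)$. This is trivial
if $x\in\cl(a)$. Otherwise $ax$ is independent. By condition (2) of
Theorem~\ref{t:main}, after reordering, the assertion is true of some independent
$(n+1)$-tuple, and all such tuples are conjugate under $\aut(\C/A)$.

Every automorphism over $A\cup C$ which sends $a$ to $b$ sends $x$ into the small
set $W=\Cl(C,b)$. So $\{y:ax\sim by\}$ is small. It is invariant over
$a\cup b\cup\{x\}$, and Lemma~\ref{l:inv} gives (3).

Suppose that (2) fails. For each $y\in W$ choose a small $C_y\subseteq Q$
witnessing $ux\not\sim vy$. The union $C'$ of $C$ and all the $C_y$ is small, so
some automorphism over $A\cup C'$ sends $u$ to $v$. It sends $x$ to some
$y\in W$, which contradicts the choice of $C_y$.

(4) Suppose first that $x\notin\cl(u)$. By (3), $y\in\cl(u\setminus\{u_i\},x)$ for
each $i\leq n$. In any pregeometry, $\cl(I)\cap\cl(I')=\cl(I\cap I')$ whenever
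$I\cup I'$ is independent. Hence $y\in\cl(x)=\{x\}$.

In general, take an $(n+1)$-tuple $v$ independent over $ux$. By repeated use of
(2), there is $v'$ with $uxv\sim uyv'$. The first case, applied to each entry of
$v$, gives $v'=v$. So $vx\sim vy$ with $x\notin\cl(v)$, and the first case gives
$x=y$.
\end{proof}

\begin{proposition}\label{p:act}
$G$ $n$-acts on $X$.
\end{proposition}

\begin{proof}
(G2) and (G3) follow from parts (3) and (4) of the lemma. For (G1), let $a,b$ be
independent $n$-tuples. Extend $a$ to an independent $(n+1)$-tuple $u$. By parts
(1) and (2), $u\sim v$ for some $v$ extending $b$, and $v$ is also independent.
By parts (2) and (4), for each $x$ there is exactly one $y$ with $ux\sim vy$, and
for each $y$ exactly one such $x$. This defines a permutation $g:x\mapsto y$ of
$X$, with $gu=v$. Given a finite tuple $z$, part (2) provides $z'$ with
$uz\sim vz'$, and $z'=gz$ by uniqueness. Thus $g\in G$ and $ga=b$.
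\end{proof}

As in~\cite{HLS}, a group is \emph{interpretable} in $\C$ if it is isomorphic to
$(U/E,*)$, where the unbounded set $U\subseteq\C^k$, the equivalence relation $E$
and the operation $*$ are preserved by $\aut(\C/B)$ for some bounded $B$.

\begin{proposition}\label{p:int}
The groups $G^0$ and $H(c)$, with their actions on $X$, are interpretable in $\C$
over $A$ and finitely many further parameters.
\end{proposition}

\begin{proof}
Let $S$ be one of these groups. It is unbounded, and it is invariant over some
independent $u\in X^{n+1}$. Let $B$ consist of $A$ and representatives of $u$. By
(G3), the map $g\mapsto gu$ identifies $S$ with a subset of $X^{n+1}$, which is a
quotient of a subset of $P^{n+1}$. Each $\sigma\in\aut(\C/B)$ induces an element
of $\Sigma_u$, and $\sigma(gu)=(\sigma g\sigma^{-1})u$. So under this
identification $\sigma$ acts on $S$ by conjugation. It therefore preserves $S$,
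its multiplication, and its action on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in the homogeneous case]
By Proposition~\ref{p:act}, Sections 2 and 3 apply to $G$. The group $G^0$ is
transitive on independent $n$-tuples of $X=P'$. Both $G^0$ and the groups $H(c)$
are interpretable by Proposition~\ref{p:int}. Theorem~\ref{t:big} now gives the
conclusion for $G^0$.
\end{proof}

\section{The excellent case}

Now let $\C$ be a full model, of size $\bar\kappa$, in an excellent class of
atomic models of a countable theory. Bounded sets, bounded closure and
quasiminimal types are defined as before. We take $\lambda=\aleph_0$, and
largeness is again used in the form $\bar\kappa>2^{2^\lambda}$.

The \emph{essential closure} $\ecl(B)$ is the intersection of the elementary
submodels of $\C$ which contain $B$. Let $A,p,q,P,Q,n$ be as in
Theorem~\ref{t:main}, with $A$ finite. Following~\cite{HLS}, the dimensions in
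conditions (1) and (2) are now computed with
\[
\Cl(B)=P\cap\ecl(A\cup B).
\]
We need the following basic properties of full models; see~\cite{Sh87,Le}. The
second holds because the nonsplitting extension of the type to any larger bounded
model is nonalgebraic and is realised in $\C$.

\begin{fact}\label{f:exc}
Let $M\prec\C$ be bounded.
\begin{enumerate}
\item Elements with the same type over $M$ are conjugate under $\aut(\C/M)$.
\item If $x\notin M$, then $\tp(x/M)$ is unbounded.
\item Essential and bounded closure agree on finite sets, and bounded closure
over $A$ is a pregeometry on the realisations of a quasiminimal type over $A$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l:four2}
Properties (C1)--(C4) of Lemma~\ref{l:four} hold.
\end{lemma}

\begin{proof}
(C1) follows from the definition of $\ecl$ and Fact~\ref{f:exc}(3). (C2) follows
from the L\"owenheim--Skolem theorem and the size of $\bar\kappa$. (C4) is
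condition (1) itself.

For (C3), let $x,y\in P\setminus\Cl(B)$. There are elementary submodels $M,M'$
containing $A\cup B$ with $x\notin M$ and $y\notin M'$, and by
L\"owenheim--Skolem we may take them bounded. Choose $z\in P\setminus(M\cup M')$.
By Fact~\ref{f:exc}(2), $\tp(x/M)$ and $\tp(z/M)$ are unbounded extensions of
$p$, so they are equal. Likewise $\tp(z/M')=\tp(y/M')$. By Fact~\ref{f:exc}(1),
we can move $x$ to $z$ over $M$, and then $z$ to $y$ over $M'$. The composite
fixes $A\cup B$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} in the excellent case]
After Lemma~\ref{l:four}, Section 4 used only (C1)--(C4) and condition (2). By
Lemma~\ref{l:four2}, the same proof applies here without change.
\end{proof}

\end{document}
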